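# The log-periodogram central limit theorem needs only a finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the original Geweke–Porter-Hudak estimator of the memory parameter, with no tapering, pooling or trimming, is asymptotically normal with variance π²/(24m) for linear processes driven by arbitrary i.i.d. innovations of finite variance. No higher moment or smoothness is assumed, so lattice laws are included. The result follows from a general limit theorem for non-linear functionals of the periodogram. That theorem also gives the exact asymptotic mean square error and a central limit theorem for the log-determinant of a random circulant matrix. The moment condition is sharp: for Student t₂ noise the limit is still normal, but its variance is smaller and depends on the bandwidth.

## 1. Introduction and results

Let $(Z_t)$ be real i.i.d. variables with $EZ=0$ and $EZ^2=1$. For real square-summable $(\psi_j)$ put

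$$X_t=\mu+\sum_{j\in\mathbb Z}\psi_jZ_{t-j},\qquad \psi(\lambda)=\sum_j\psi_je^{ij\lambda},\qquad f=\frac{|\psi|^2}{2\pi}.$$

We use the standard filter condition, as in Robinson [15].

**(F)** There are $d\in(-\frac12,\frac12)$, $\theta\in(0,\pi]$ and $\theta'\in(\theta,2\pi)$ such that, on $(0,\theta']$, $\psi$ is differentiable, $|\psi(\lambda)|\asymp\lambda^{-d}$ and $|\psi'(\lambda)|\le C\lambda^{-d-1}$.

Stationary invertible FARIMA filters satisfy (F) with $\theta=\pi$.

Let $\lambda_k=2\pi k/n$ and $I_k=(2\pi n)^{-1}|\sum_{t=1}^nX_te^{it\lambda_k}|^2$. With $\ell_k=-2\log(2\sin(\lambda_k/2))$ and $\bar\ell=m^{-1}\sum_{k\le m}\ell_k$, the estimator of Geweke and Porter-Hudak [9] is

$$\hat d=\frac{\sum_{k=1}^m(\ell_k-\bar\ell)\log I_k}{\sum_{k=1}^m(\ell_k-\bar\ell)^2}.$$

Define $b_n$ so that $d+b_n$ is the same expression with $f(\lambda_k)$ in place of $I_k$.

### Previous results

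* For **Gaussian** processes, Robinson [14] proved asymptotic normality after trimming the lowest frequencies. Hurvich, Deo and Brodsky [10] removed the trimming and found the asymptotic mean square error.
* For **non-Gaussian linear** processes, Velasco [17] proved asymptotic normality of a tapered and pooled estimator, under moment and smoothness conditions on $Z$. The survey [7] records that both modifications are required by the non-Gaussian theory. Phillips [13] treated $d=1$ by strong approximation, with a restricted number of frequencies.
* Faÿ and Soulier [8] and Faÿ, Moulines and Soulier [6] proved limit theorems for non-linear functionals under independence and short memory, respectively. For singular functions such as the logarithm they need a smooth innovation law.
* Faÿ [5] bounded the mean square error of a tapered estimator at the optimal rate. He assumed five moments and $\int|t|^5|Ee^{itZ}|^p\,dt<\infty$ for some $p$.

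Theorem 1 of [12] states the Gaussian formulas for merely strictly stationary innovations, but it cannot hold in that generality. For example, $\sqrt2\cos(\Theta t+\Phi)$, with independent uniform angles, is a bounded stationary white noise for which $\hat d=O_P(m/n)$. I know of no earlier proof of the following theorem at the optimal bandwidth, even for smooth innovations with all moments.

### New results

**Theorem 1.** Assume (F), $m\to\infty$ and $m/n\to0$.

(a) With no further assumption,
$$\sqrt m\,(\hat d-d-b_n)\Rightarrow\mathcal N(0,\pi^2/24).$$

(b) If the distribution function of $Z$ is Hölder continuous of some positive order, and $n^\varepsilon\le m\le n^{1-\varepsilon}$ for some $\varepsilon>0$, then
$$E(\hat d-d)^2=\Big(b_n^2+\frac{\pi^2}{24m}\Big)(1+o(1)).$$

If $|1-e^{i\lambda}|^{2d}f(\lambda)=c+O(\lambda^\beta)$, then $b_n=O((m/n)^\beta)$, so the optimal bandwidth $m\asymp n^{2\beta/(2\beta+1)}$ is covered. Part (a) includes the assertion that all ordinates used are nonzero with probability tending to one. Some continuity is needed in (b): if $X_t=Z_t$ has an atom, then $I_k=0$ with positive probability.

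For the general theorem, call $k$ *admissible* if $1\le k<n/2$ and $\lambda_k\le\theta$. Let $w_k=w_{n,k}$ be real weights supported on admissible $k$. Put
$$w_k^*=\max_{j\ge k}|w_j|,\qquad W=\sum_kw_k,\qquad M=\#\{k:w_k\ne0\}.$$
We always assume
$$\sum_kw_k^2=1,\qquad w_1^*\to0,\qquad\sum_kk^{-1/2}w_k^*=O(1).\tag{1.1}$$
It follows that $\sum w_k^*=O(\sqrt n)$ and $\sum w_k^*/k\to0$.

**Theorem 2.** Let $h\in C^1(0,\infty)$ satisfy $\sup|xh'(x)|<\infty$ and $h(x)-a-c\log x\in L^2(1,\infty)$ for some constants $a,c$. Assume (F), (1.1), and one of the following:

* **(A)** $W=O(1)$. Set $\kappa=0$.
* **(B)** $EZ^4<\infty$ and $W^2/n\to\tau$. Set $\kappa=\tau(EZ^4-3)$.

Then, with $\mathbf e$ a standard exponential variable,
$$\sum_kw_k\Big\{h\Big(\frac{I_k}{f(\lambda_k)}\Big)-Eh(\mathbf e)\Big\}\Rightarrow\mathcal N\big(0,\ \operatorname{Var}h(\mathbf e)+\kappa\operatorname{Cov}(h(\mathbf e),\mathbf e)^2\big).$$
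The second moment also converges under the additional condition

**(H)** the distribution function of $Z$ is Hölder continuous, $w_1^*\le n^{-\varepsilon}$ and $M\le n^{1-\varepsilon}$, for some $\varepsilon>0$ and all large $n$.

**Corollary 3.** Let $C_n$ be the circulant matrix with first row $Z_1,\dots,Z_n$, where $EZ^4<\infty$. With $\gamma$ Euler's constant,
$$\frac{\log|\det C_n|-\frac n2(\log n-\gamma)}{\sqrt n}\Rightarrow\mathcal N\Big(0,\frac{\pi^2}{12}+\frac{EZ^4-3}4\Big).$$

This includes random sign matrices. The last theorem shows that finite variance cannot be weakened to finiteness of all moments of order below two.

**Theorem 4.** Let $X_t=Z_t$ be i.i.d. and symmetric, with $y^2P(|Z|>y)\to c\in(0,\infty)$, as for Student's $t_2$. If $\log m/\log n\to\rho\in(0,1)$, then
$$\sqrt m\,\hat d\Rightarrow\mathcal N\Big(0,\ \frac{\pi^2}{24}-\frac14\sum_{p\ge1}\frac{\rho^{2p}}{p^2(2p)!}\Big).$$

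### Method and standard tools

The main new step replaces Edgeworth expansions. The joint log-characteristic function of two Fourier coefficients is the average of a single function over a finite subgroup of the two-dimensional torus. Parseval's identity then controls the sum of all covariances using one derivative of that function, which two moments supply (Lemmas 6 and 7). Tapering is avoided because the leakage error varies slowly with the frequency (Section 4).

We also reduce to multilinear forms and apply the invariance method of Rotar' [16] and Mossel, O'Donnell and Oleszkiewicz [11]. Reductions of this kind were used for random trigonometric polynomials in [1, 2].

We quote three inequalities.

* **Decoupling** [3, Theorem 3.1.1]. Let $v_t$ be independent and $r\ge1$. The $L^r$ norm of $\sum F_{\mathbf t}(v_{t_1},\dots,v_{t_q})$, summed over distinct indices, is at most $C_q$ times the norm obtained by using an independent copy of $(v_t)$ in each slot.
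* **von Bahr–Esseen** [18]. For independent centered variables, $E|\sum Y_t|^{3/2}\le C\sum E|Y_t|^{3/2}$.
* **Esseen** [4]. In $\mathbb R^l$, $\sup_zP(|Y-z|\le y)\le C_ly^l\int_{|u|\le1/y}|Ee^{iu\cdot Y}|\,du$.

We identify $\mathbb C$ with $\mathbb R^2$ and write $\langle\cdot\rangle$ for averages over angles. The variable $N$ is standard complex Gaussian, so $|N|^2$ has the law of $\mathbf e$. Constants do not depend on $n$ or on the frequencies.

## 2. Multilinear forms

Let $v_t=(v_t^1,v_t^2,\dots)$, $1\le t\le n$, be independent centered vectors, and put $m_r^i=\max_tE|v_t^i|^r$. Write $\sum^{\ne}$ for a sum over distinct indices. For $F=\sum^{\ne}a(\mathbf t)v^1_{t_1}\cdots v^q_{t_q}$ we have

$$E|F|^2\le q!\sum|a|^2\prod_im_2^i,\qquad E|F|^{3/2}\le C_q\sum|a|^{3/2}\prod_im^i_{3/2},\tag{2.1}$$

$$E|F|^4\le C_q\sum_{S\subset\{1,\dots,q\}}\prod_{i\in S}m_4^i\prod_{i\notin S}(m_2^i)^2\sum_{\mathbf t_S}\Big(\sum_{\mathbf t_{S^c}}|a(\mathbf t)|^2\Big)^2.\tag{2.2}$$

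The first bound holds because terms with different index sets are orthogonal. For the second, decouple and apply von Bahr–Esseen in each slot. For (2.2), decouple and iterate the Hilbert-space inequality
$$E\Big\|\sum_tv_t^ib_t\Big\|^4\le3(m_2^i)^2\Big(\sum\|b_t\|^2\Big)^2+m_4^i\sum\|b_t\|^4.$$

Put $V(t)=\sum_kw_ke^{it\lambda_k}$. Then $n^{-1}\sum_{t=1}^n|V(t)|^2=1$ and $|V|\le\sqrt M$. Define
$$V[\mathbf t]=V(t_1+\dots+t_p-t_{p+1}-\dots-t_{2p}),$$
$$Q(v^1,\dots,v^{2p})=\frac1{p!}\sum^{\ne}V[\mathbf t]\,v^1_{t_1}\cdots v^{2p}_{t_{2p}},\qquad Q_p(x)=Q(x,\dots,x).$$

If the $x_t$ are i.i.d. and centered with $nEx^2=1$, the $Q_p(x)$ are real and mutually orthogonal. They satisfy $EQ_p^2\le4^p$ by (2.1), and
$$EQ_1^2=1-2W^2/n,\qquad EQ_p^2=1+O(1/n)\quad\text{for fixed }p\ge2.\tag{2.3}$$
Indeed, $EQ_p^2=p!^{-2}\sum_\pi n^{-2p}\sum^{\ne}V[\mathbf t]\overline{V[\pi\mathbf t]}$, where $\pi$ runs over permutations. Without the distinctness restriction, the normalized inner sum is 1 if $\pi$ preserves $\{1,\dots,p\}$. Otherwise it is 0, since $k+j\not\equiv0\pmod n$ for admissible $k,j$. Repeated indices contribute $W^2/n$ per permutation if $p=1$. If $p\ge2$ they contribute $O(1/n)$, because
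$$n^{-2p}\sum_{\mathbf t:\,t_a=t_b}|V[\mathbf t]|^2=1/n\qquad(a\ne b).\tag{2.4}$$

**Lemma 5.** Let $v_t\in\mathbb R^B$ be i.i.d. and centered, with $B$ fixed and law depending on $n$. Assume $nE(v^b)^2=O(1)$ and $\eta_b:=nE(v^b)^4\to0$ for each $b$. Let $F_n$ be a real linear combination, with bounded coefficients, of

* the sums $\sum_tv_t^b$, and
* the real parts of a fixed finite family of forms $Q(v^{b_1},\dots,v^{b_{2p}})$, each satisfying $M\prod_i\eta_{b_i}\to0$.

Then $Ee^{iF_n}-e^{-EF_n^2/2}\to0$.

*Proof.* Replace the $v_t$ one at a time by independent Gaussian vectors $G_t$ with the same covariance. This preserves $EF_n^2$ and multiplies each $\eta_b$ by at most 3. At any stage, let $D_t$ be the sum of the monomials containing the index $t$. By (2.1), $nED_t^2=O(1)$.

Consider the monomials of one form with $t$ in slot $i$, and apply (2.2) to the other slots. Proper subsets $S$ contribute $O(1)$. For the full set use $n^{-1}\sum|V|^4\le M$. Thus the fourth moment of the sum of these monomials is at most
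$$Cn^{-1}\eta_{b_i}\Big(1+M\prod_{l\ne i}\eta_{b_l}\Big)=o(1/n).$$
Hence $E|D_t|^3=o(1/n)$ uniformly. Since $F_n$ is affine in each $v_t$, Taylor's formula shows that the replacements change $Ee^{iF_n}$ by $o(1)$ in total.

The vectors $N_k=\sum_tG_te^{it\lambda_k}$, $0\le k\le n/2$, are independent and have bounded covariance. In terms of Wick products,
$$\sum_{\text{all }\mathbf t}V[\mathbf t]\,{:}\prod_iG^{b_i}_{t_i}{:}\;=\sum_kw_k\,{:}\prod_{i\le p}N_k^{b_i}\prod_{i>p}\overline{N_k^{b_i}}{:}\,.$$
For $p\ge2$, repeated indices contribute $o(1)$ in $L^2$ by (2.4). For $p=1$ they contribute, by Parseval's identity,
$$\frac{2W}n\sum_{1\le k<n/2}\operatorname{Re}\,{:}N_k^{b_1}\overline{N_k^{b_2}}{:}\;+o_{L^2}(1).$$
So, up to $o_{L^2}(1)$, $F_n$ is a linear function of $N_0$ plus a sum of independent centered terms indexed by $k\ge1$. Their $L^4$ norms are $O(|w_k|+n^{-1/2})$. Lyapunov's theorem finishes the proof. ∎

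## 3. Fourier coefficients of an i.i.d. array

In this section $x_1,\dots,x_n$ are i.i.d., with law depending on $n$, and
$$Ex=0,\qquad nEx^2=1,\qquad nEx^2\mathbf 1_{|x|>\eta}\to0\quad\text{for every }\eta>0.$$
Put $\xi_k=\sum_tx_te^{it\lambda_k}$. We assume:

**(D)** There is $T=T_n$ with $T/\sqrt M\to\infty$ such that, for distinct $k,j$ in the support of $w$,
$$|Ee^{i(u\cdot\xi_k+v\cdot\xi_j)}|\le Ce^{-|u|-|v|}\qquad(|u|,|v|\le2T).$$

We treat two cases. In case (A), $W=O(1)$ and we set $y_t=0$. In case (B), $x_t=Z_t/\sqrt n$ with $EZ^4<\infty$, and we set $y_t=x_t^2-1/n$. Define
$$S(g)=\sum_kw_k\{g(\xi_k)-Eg(N)\},$$
$$P_1=Q_1(x)+W\sum_ty_t,\qquad P_p=Q_p(x)\quad(p\ge2).$$

For radial $g$, let $c_p(g)=(-1)^pE[g(N)L_p(|N|^2)]$, where the $L_p$ are the Laguerre polynomials. Then $\sum_{p\ge1}c_p(g)^2=\operatorname{Var}g(N)$. Let
$$j_r(z)=J_0(r|z|)=\big\langle e^{ir\operatorname{Re}(e^{i\alpha}z)}\big\rangle.$$
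We use the classical formulas
$$c_p(j_r)=e^{-r^2/4}\frac{(-r^2/4)^p}{p!}\quad(p\ge0),\qquad c_p(\log|\cdot|^2)=\frac{(-1)^{p-1}}p\quad(p\ge1).\tag{3.1}$$

### 3.1 Averaging over subgroups

**Lemma 6.** Let $\Phi=\Phi_0+R$ on the two-dimensional torus, where $\Phi_0$ is a quadratic form in $(\cos\alpha,\cos\beta)$ and $R$ is complex-valued and $C^1$. Put $A=\langle\Phi\rangle$ and
$$\Phi_{kj}(\alpha,\beta)=\frac1n\sum_{t=1}^n\Phi(\alpha+t\lambda_k,\beta+t\lambda_j).$$
If $|e^{\Phi_{kj}}|\le\Gamma$ everywhere, for all distinct $k,j$ in the support of $w$, then $|e^A|\le\Gamma$ and
$$\sum_{k\ne j}|w_kw_j|\,\big|\langle e^{\Phi_{kj}}\rangle-e^A\big|\le C\Gamma\langle|\nabla R|^2\rangle.$$

*Proof.* We have $\langle\Phi_{kj}\rangle=A$, so $\operatorname{Re}A\le\log\Gamma$. Expand the exponential about $A$ within the half-plane $\operatorname{Re}z\le\log\Gamma$. The linear term averages to zero, so
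$$|\langle e^{\Phi_{kj}}\rangle-e^A|\le\Gamma\langle|\Phi_{kj}-A|^2\rangle=\Gamma\sum_{\substack{(a,b)\ne(0,0)\\ n\mid ak+bj}}|\hat R(a,b)|^2.$$
The function $\Phi_0$ contributes nothing, because $n$ divides none of $2k$, $2j$, $k\pm j$.

It now suffices to show that
$$\sum_{k,j:\ n\mid ak+bj}|w_kw_j|\le C(|a|+|b|).$$
If $ab\ne0$, each $k$ has at most $|b|$ partners $j$, and each $j$ has at most $|a|$ partners $k$. The bound follows from $2|w_kw_j|\le w_k^2+w_j^2$.

If $b=0$, then $k$ is a multiple of $n/\gcd(a,n)\ge n/|a|$. Since $w^*$ is non-increasing, the sum is at most $(|a|/n)(\sum w_k^*)^2\le C|a|$. The case $a=0$ is symmetric. ∎

### 3.2 A moment bound without derivatives of the test function

**Lemma 7.** (i) $\|S(j_r)\|_2\le Cr$ for all $r>0$.

(ii) If $g\in L^2(\mathbb R^2)$ is real, radial and continuous, and $\hat g$ is supported in $|u|\le T$, then $\|S(g)\|_2\le C\|g\|_{L^2(\mathbb R^2)}$.

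*Proof.* For $0\le r,r'\le2T$ put $s=r+r'$ and
$$B(r,r')=\sum_{k\ne j}w_kw_j\big\{Ej_r(\xi_k)j_{r'}(\xi_j)-e^{-(r^2+r'^2)/4}\big\}.$$
We claim that
$$|B(r,r')|\le Cs^2e^{-s/2}.\tag{3.2}$$
For $s\ge2\log n$ this follows from (D) and $(\sum|w_k|)^2\le n$.

Suppose $s<2\log n$. For $|a|\le\sqrt n$ we have $|Ee^{iax}-1|\le\frac12$, so we may write
$$n\log Ee^{iax}=-a^2/2+R_0(a),\qquad R_0(0)=0,\quad|R_0'(a)|\le3|a|.$$
Let $\Phi$ be this function evaluated at $a=r\cos\alpha+r'\cos\beta$. Then $e^{\Phi_{kj}}$ is the characteristic function of $(\xi_k,\xi_j)$ at $(re^{-i\alpha},r'e^{-i\beta})$. Its average is $Ej_r(\xi_k)j_{r'}(\xi_j)$.

Apply Lemma 6 with $\Gamma=Ce^{-s}$. Since $\sum_{k\ne j}w_kw_j=W^2-1$, we obtain
$$|B(r,r')|\le Ce^{-s}\big\{s^4+|W^2-1|\,|\langle R_0(r\cos\alpha+r'\cos\beta)\rangle|\big\}.$$
In case (A) the last term in braces is $O(s^2)$. In case (B), $R_0(a)=-inE(x^3)a^3/6+O(a^4/n)$. The cubic averages to zero and $W^2\le n$, so that term is $O(s^4)$. This proves (3.2).

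The off-diagonal part of $E[S(j_r)S(j_{r'})]$ equals
$$B(r,r')-e^{-r'^2/4}B(r,0)-e^{-r^2/4}B(0,r'),$$
and therefore obeys the same bound.

For (i), the diagonal part is $O(r^2)$ because $|j_r(z)-1|\le r|z|$. This settles $r\le2T$. For $r>2T$ use $|S(j_r)|\le2\sqrt M$.

For (ii), write $g=(2\pi)^{-2}\int\hat g(u)j_{|u|}\,du$. The off-diagonal part of $ES(g)^2$ is at most
$$C\Big(\int|\hat g(u)|e^{-|u|/4}du\Big)^2\le C\|g\|_{L^2}^2.$$
The Fourier transform of $g^2$ is bounded by $\|g\|_{L^2}^2$ and supported in $|u|\le2T$. Hence (D) gives $Eg(\xi_k)^2\le C\|g\|_{L^2}^2$. The same bound holds for $Eg(N)^2$, which controls the diagonal. ∎

### 3.3 Reduction to multilinear forms

**Lemma 8.** For fixed $r$, $\ \|S(j_r)-\sum_{p\ge1}c_p(j_r)P_p\|_2\to0$.

*Proof.* Define
$$e_1(x,s)=e^{isx+s^2/(2n)},\qquad e_2(x,s)=1+isx-r^2y/4,$$
$$H_k^{(a)}=\Big\langle\prod_te_a\big(x_t,r\cos(\alpha+t\lambda_k)\big)\Big\rangle\qquad(a=1,2).$$
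These variables are real, and $H_k^{(1)}=e^{r^2/4}j_r(\xi_k)$.

The Lindeberg condition gives $n(Ee^{isx}-1)\to-s^2/2$ in $C^2$ on compact sets. Also $nE|xy|\to0$ and $nEy^2\to0$. Hence, for all $a,b\in\{1,2\}$,
$$L_{ab}(s,s'):=n\log E[e_a(x,s)e_b(x,s')]\to-ss'\quad\text{in }C^1([-r,r]^2).$$
It follows that $EH_k^{(a)}H_k^{(b)}\to\langle e^{-r^2\cos(\alpha-\beta)/2}\rangle$, uniformly in $k$. For the off-diagonal terms, apply Lemma 6 to $L_{ab}(r\cos\alpha,r\cos\beta)$, and call its mean $A_{ab}$. We obtain
$$E\Big(\sum_kw_k(H_k^{(1)}-H_k^{(2)})\Big)^2=(W^2-1)(e^{A_{11}}-2e^{A_{12}}+e^{A_{22}})+o(1).\tag{3.3}$$
Since $A_{ab}\to0$, this tends to zero in case (A).

In case (B), put $\tilde e_a=\langle e_a(x,r\cos\alpha)\rangle$. Expanding the logarithm gives
$$A_{ab}=n(E\tilde e_a\tilde e_b-1)-r^4/(8n)+o(1/n).$$
Here $\tilde e_2=1-r^2y/4$, with $Ey=0$ and $Ey^2=O(n^{-2})$. Moreover $\tilde e_1=\tilde e_2+D$, where
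$$|D|\le C\{\min(x^2,x^4)+x^2/n+n^{-2}\}.$$
Thus $E|D|=O(n^{-2})$ and $ED^2=o(n^{-2})$. Consequently $A_{ab}=O(1/n)$, and
$$A_{11}-2A_{12}+A_{22}=nED^2+o(1/n)=o(1/n).$$
So (3.3) tends to zero in case (B) too.

Finally, expand the product defining $H^{(2)}_k$:
$$\sum_kw_kH_k^{(2)}=\sum_{p,l\ge0}\frac{(-r^2/4)^{p+l}}{p!^2\,l!}\sum^{\ne}V[\mathbf t]\,x_{t_1}\cdots x_{t_{2p}}y_{s_1}\cdots y_{s_l},$$
where $V[\emptyset]=W$. The terms with $l=0$, together with $(p,l)=(0,1)$, sum to $W+\sum_{p\ge1}(-r^2/4)^pP_p/p!$.

By (2.1), every other inner sum has $L^2$ norm at most $\sqrt{(2p+l)!}\,(C/n)^{l/2}$, multiplied by $|W|\le\sqrt n$ when $p=0$. Since $(2p+l)!\le3^{2p+l}p!^2l!$, these terms total $O(n^{-1/2})$. Now use (3.1). ∎

### 3.4 Singular test functions

For a family $Y=(Y_k)$ define
$$\mathcal E(Y)=\sum_k|w_k|\log\Big(1+\frac1{T|Y_k|}\Big).$$
Suppose that, on the support of $w$,
$$P(|Y_k|\le y)\le Cy^2\qquad(y\ge1/T).\tag{3.4}$$
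Then $\mathcal E(Y)\to0$ in probability. Indeed, $P(\min_k|Y_k|\le1/T)\le CM/T^2$, and the expectation of $\mathcal E(Y)$ on the complementary event is at most $C\sqrt M/T$. By (D) and Esseen's inequality, (3.4) holds for $Y=\xi$.

**Proposition 9.** Let $g(z)=h(|z|^2)$, with $h$ as in Theorem 2. Suppose the finite-dimensional laws of $(P_p)$ converge to those of independent $\mathcal N(0,\sigma_p^2)$ variables, with $\sup\sigma_p<\infty$. Then
$$S(g)\Rightarrow\mathcal N(0,\sigma^2),\qquad\sigma^2=\sum_{p\ge1}\sigma_p^2c_p(g)^2.$$
If also $EP_p^2\to\sigma_p^2$ for every $p$ and $\|\mathcal E(\xi)\|_2\to0$, then $ES(g)^2\to\sigma^2$.

*Proof.* First let $g$ be a constant plus $\int_0^Rj_r\,d\mu(r)$, with $\mu$ a finite signed measure. Lemmas 7(i) and 8 and dominated convergence give $S(g)-\sum c_p(g)P_p\to0$ in $L^2$. Since $|c_p(g)|\le C^p/p!$ and $\|P_p\|_2\le C2^p$, the series converges in $L^2$ uniformly in $n$. The $P_p$ are orthogonal, so both conclusions hold for such $g$.

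For general $g$, use the Bessel integral
$$\Lambda(z):=2\int_0^\infty(1-j_r(z))e^{-r^2/4}\frac{dr}r=\int_0^{|z|^2}\frac{1-e^{-y}}y\,dy.$$
At infinity, $\Lambda(z)=\log|z|^2+\gamma+O(e^{-|z|^2})$. Up to an irrelevant constant, therefore, $g=c\Lambda+g_0$, where $g_0\in L^2(\mathbb R^2)$ is radial and $|\nabla g_0(z)|\le C/|z|$.

Let $\phi$ be a real radial Schwartz function with integral 1 and Fourier support in the unit disc. Put $\phi_R=R^2\phi(R\,\cdot)$. Then
$$|g_0-g_0*\phi_T|(z)\le C\int|\phi(y)|\,\Big|\log\Big|1-\frac y{Tz}\Big|\Big|\,dy\le C\log\Big(1+\frac1{T|z|}\Big).$$
For the last inequality, split the integral at $|y|=T|z|/2$ when $T|z|\ge1$. When $T|z|<1$, write the logarithm as $\log|Tz-y|-\log|Tz|$. It follows that
$$|S(g)-S(c\Lambda+g_0*\phi_T)|\le C\mathcal E(\xi)+C\sqrt M/T.\tag{3.5}$$

Let $\Lambda_R$ be the Bessel integral restricted to $[1/R,R]$, and put $g^R=c\Lambda_R+g_0*\phi_R$. This function is of the type treated first, and $g^R(N)\to g(N)$ in $L^2$. Lemma 7 gives
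$$\limsup_n\|S(c\Lambda+g_0*\phi_T)-S(g^R)\|_2\le C/R+C\|g_0-g_0*\phi_R\|_{L^2}.$$
Let $R\to\infty$ and use (3.5). ∎

## 4. Proof of Theorem 2

Take $x_t=Z_t/\sqrt n$ and $g(z)=h(|z|^2)$. Put
$$\omega_k=\frac1{\sqrt n\,\psi(\lambda_k)}\sum_{t=1}^nX_te^{it\lambda_k}=\sum_{t\in\mathbb Z}a_{kt}Z_t,\qquad\delta_k=\omega_k-\xi_k.$$
Then $|\omega_k|^2=I_k/f(\lambda_k)$.

### 4.1 The leakage error

**Lemma 10.** Uniformly over admissible frequencies,
$$\|\delta_k\|_2\le Ck^{-1/2},\qquad\|\delta_{k+1}-\delta_k\|_2\le C/k,$$
$$\|\omega_k\|_2\ge c,\qquad cn^{-1/2}\le\sup_t|a_{kt}|=o(1).$$

*Proof.* Write $a=\lambda_k$. Under the isometry $Z_t\mapsto e^{-it\lambda}$, the variable $\delta_k$ corresponds to $n^{-1/2}(e^{-in\lambda}-1)G_a(\lambda)$, where
$$G_a(\lambda)=\frac{\psi(\lambda)/\psi(a)-1}{1-e^{i(\lambda-a)}}.$$
Let $D$ be the circular distance from $\lambda\in[-\pi,\pi]$ to $a$. Fix $b\in(0,\frac14]$ with $(1+2b)\theta\le\theta'$.

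By (F), $|G_a|\le C/a$ on $D\le2ba$. On $D\ge ba$ we have $D\ge c(a+|\lambda|)$, so
$$\int_{D\ge ba}\frac{1+|\psi(\lambda)/\psi(a)|^2}{D^2}\,d\lambda\le\frac Ca+Ca^{2d}\Big(1+\int_0^\infty\frac{\lambda^{-2d}\,d\lambda}{(a+\lambda)^2}\Big)\le\frac Ca.$$
Hence $\int|G_a|^2\le C/a$, which proves the first bound.

Put $\Delta=2\pi/n$ and $a'=a+\Delta$. We may assume $2\Delta\le ba$, since otherwise $k$ is bounded. On $D\le2\Delta$, both $G_a$ and $G_{a'}$ are $O(1/a)$. Elsewhere,
$$|G_a-G_{a'}|\le\frac{C\Delta}D\Big(\frac{|\psi(\lambda)/\psi(a)|}a+|G_{a'}|\Big).$$
This is $O(\Delta/(aD))$ on $2\Delta<D\le ba$, and its square integrates to $O(\Delta^2/a^3)$ on $D>ba$. Thus $\int|G_a-G_{a'}|^2\le C\Delta/a^2$, which proves the second bound.

Splitting at $D=\eta$, we see that every coefficient of $\delta_k$ is at most
$$Cn^{-1/2}\int|G_a|\le Cn^{-1/2}\big\{\sqrt{\eta/a}+(1+a^d)/\eta\big\}\le C\sqrt\eta+o(1).$$
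So $\sup_t|a_{kt}|\to0$.

Finally, $\omega_k$ corresponds to $n^{-1/2}(\psi(\lambda)/\psi(a))\sum_{t=1}^ne^{it(a-\lambda)}$. For small $c$, its real part is at least $\sqrt n/2$ on $|\lambda-a|\le c/n$. This bounds $\|\omega_k\|_2$ below. Now integrate this function against the triangular function of height 1 on that interval, whose Fourier coefficients have absolute sum 1. This gives $\sup_t|a_{kt}|\ge c'n^{-1/2}$. ∎

We record two consequences. First, along any sequence $k=k_n$, every limit law of $\omega_k$ is a nonzero centered Gaussian law, by Lindeberg's theorem. Such a law has no atom at zero. Hence
$$g(\omega_k)=O_P(1)\quad\text{uniformly in }k.\tag{4.1}$$
Second, under (H), condition on all variables except the one with the largest coefficient. For some $\zeta>0$ this gives
$$P(|Y_k|\le y)\le C(\sqrt n\,y)^\zeta\qquad(y>0,\ Y=\xi,\omega).\tag{4.2}$$

### 4.2 Anti-concentration without smoothness

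Let $Z'$ be an independent copy of $Z$, and put
$$q(s)=(1-|Ee^{isZ}|^2)^{1/2}=2^{-1/2}\|e^{is(Z-Z')}-1\|_2.$$
The function $q$ is subadditive, satisfies $q(s)\le|s|$, and has a discrete zero set. For some $s_0>0$, $q(s)^2\ge s^2/2$ on $|s|\le s_0$.

For a real linear form $Y=\sum b_tZ_t$, write $[Y]=(\sum q(b_t)^2)^{1/2}$. Then
$$|Ee^{iY}|\le e^{-[Y]^2/2},\qquad[Y+Y']\ge[Y]-\|Y'\|_2.\tag{4.3}$$

Call $k$ *$\nu$-regular* if $n/\gcd(k,n)>\nu$ and $\nu<k<n/2-\nu$. Only $O(\nu^2)$ admissible frequencies fail to be $\nu$-regular.

**Lemma 11.** For every $K$ there are $\nu_K$ and $c_K>0$ such that
$$[u\cdot\xi_k+v\cdot\xi_j]\ge c_K|(u,v)|$$
for distinct $\nu_K$-regular $k,j$ and $|u|,|v|\le2K\sqrt n$. When $|u|+|v|\le s_0\sqrt n$, the bound holds with constant $\frac12$.

*Proof.* The last claim follows from trigonometric orthogonality.

Suppose the first claim fails. Then there is a sequence of increasingly regular pairs $(k,j)$, and of vectors with $n^{-1/2}(u,v)\to(u_0,v_0)\ne0$, along which $n^{-1}[u\cdot\xi_k+v\cdot\xi_j]^2\to0$. Along a subsequence, the uniform measures on $\{(t\lambda_k,t\lambda_j):1\le t\le n\}$ converge to a measure $\sigma$ on the torus. The function
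$$F(\alpha,\beta)=u_0\cdot e^{i\alpha}+v_0\cdot e^{i\beta}$$
satisfies $q(F)=0$ on the support of $\sigma$.

The Fourier transform of $\sigma$ is the indicator of a subgroup of $\mathbb Z^2$. By regularity this subgroup contains no nonzero point of either axis. It therefore lies in $\mathbb Z(a,b)$ for some integers with $ab\ne0$. Hence $\sigma$ is invariant under the flow $(\alpha,\beta)\mapsto(\alpha+bs,\beta-as)$.

On each orbit in the support, $F$ is continuous, takes values in a discrete set and has mean zero. So $F=0$ on the support. But the subgroup also excludes $(1,\pm1)$, which gives $\int F^2d\sigma=(|u_0|^2+|v_0|^2)/2>0$. This is a contradiction. ∎

By Lemma 10 we may enlarge $\nu_K$ so that $\nu_K\ge K$ and $\|\delta_k\|_2\le\min(c_K/2,1/16)$ for regular $k$. Fix $K$ and put $T=K\sqrt n$. For large $n$, Lemma 11 and (4.3) give the inequality in (D) for regular pairs. They also give $|Ee^{iu\cdot\omega_k}|\le Ce^{-|u|}$ for regular $k$ and $|u|\le2T$.

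The constant $C$ here is absolute. Indeed, $c_K$ is needed only when $|u|+|v|>s_0\sqrt n$, and there the quadratic exponent exceeds $|u|+|v|$ for large $n$.

For fixed $K$, the irregular frequencies contribute $o(1)$ to $\sum|w_k|$. By (4.1) they contribute $o_P(1)$ to the statistic. Choose $K=K_n\to\infty$ so slowly that all these statements remain true, and that $K_n^2$ and $\nu_{K_n}$ are at most $\log n$. Under (H) the irregular contribution is also $o(1)$ in $L^2$, because (4.2) gives $\|g(\omega_k)\|_2\le C\log n$.

We may therefore delete the irregular frequencies and renormalize the weights by a factor $1+o(1)$. This preserves all the hypotheses. **From now on the support of $w$ is regular, and (D) holds with $T=K_n\sqrt n$.**

Both $\xi$ and $\omega$ satisfy (3.4). Thus
$$\mathcal E(\xi)+\mathcal E(\omega)\to0\quad\text{in probability, and in }L^2\text{ under (H).}\tag{4.4}$$
For the $L^2$ statement, use (3.4) on $|Y_k|>n^{-A}$ and (4.2) on $|Y_k|\le n^{-A}$, with $A$ large. This gives
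$$\big\|\log\big(1+1/(T|Y_k|)\big)\big\|_2\le C\log n/T,$$
and $\sqrt M\log n/T\to0$ under (H).

We also need a conditional form of anti-concentration. Split $\mathbb Z$ into the three intervals $(-\infty,n/3]$, $(n/3,2n/3]$ and $(2n/3,\infty)$. Write $Y^{(i)}$ for the part of a linear form $Y$ built from the $i$th interval. There is a constant $k_0$ such that, for $Y=\xi,\omega$, regular $k,j$ with $|k-j|\ge k_0$, all $z,z'$, and $y,y'\ge n^{-1/2}$,

$$\begin{aligned}P(|Y_k^{(i)}-z|\le y)&\le Cy^2,\\ P(|Y_k^{(i)}-z|\le y,\ |Y_j^{(i)}-z'|\le y')&\le Cy^2y'^2.\end{aligned}\tag{4.5}$$

To prove this, note that $n^{-1}|\sum e^{it\lambda_l}|\le1/(2\operatorname{dist}(l,n\mathbb Z))$ for a sum over any finite interval. Applying this with $l=2k,2j,k\pm j$ shows that $u\cdot\xi_k^{(i)}+v\cdot\xi_j^{(i)}$ has variance at least $|(u,v)|^2/8$ for large $k_0$ and $n$. By (4.3),
$$[u\cdot Y_k^{(i)}+v\cdot Y_j^{(i)}]\ge|(u,v)|/8\qquad(|u|+|v|\le s_0\sqrt n).$$
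The same holds for a single frequency. Esseen's inequality at scale $n^{-1/2}$, followed by covering larger balls with smaller ones, proves (4.5).

### 4.3 Removing the leakage

**Lemma 12.** The sum $\sum_kw_k\{g(\omega_k)-g(\xi_k)\}$ tends to zero in probability, and in $L^2$ under (H).

*Proof.* By (4.4) we may replace $g$ by $\tilde g(z)=g(\max(|z|,1/T))$.

Fix $\eta\in(0,1)$. Choose a smooth radial $g_1$ whose gradient is compactly supported in $|z|>\eta/2$, with $|\nabla g_1|\le C/|z|$ everywhere and $|\nabla(g-g_1)|\le\eta$ on $|z|\ge\eta$. Put
$$g_2=\tilde g-g_1,\qquad\chi(z)=\min(T,1/|z|)\mathbf 1_{|z|\le\eta}.$$

*The singular part.* Since $g_2$ is radial and $\chi$ is non-increasing in $|z|$,
$$|g_2(\omega_k)-g_2(\xi_k)|\le|\delta_k|\{\eta+C\chi(\xi_k)+C\chi(\omega_k)\}.$$
Write $\chi(z)=\int_0^T\mathbf 1\{|z|\le\min(\eta,1/s)\}\,ds$. For large $n$, (4.5) gives, uniformly in $z,z'$,
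$$E\chi(Y_k^{(i)}+z)\le C(\eta+T/n)\le C'\eta,\qquad E\chi(Y_k^{(i)}+z)^2\le C\log n,$$
$$E\chi(Y_k^{(i)}+z)\chi(Y_j^{(i)}+z')\le C\eta^2\qquad(|k-j|\ge k_0).$$

Expand $|\delta_k|\le\sum_a|\delta_k^{(a)}|$. A product $|\delta_k^{(a)}||\delta_j^{(b)}|$ does not involve at least one of the three intervals, and we integrate over that interval first. This gives
$$E|\delta_k|\chi(Y_k)\le\frac{C\eta}{\sqrt k},\qquad E|\delta_k|^2\chi(Y_k)^2\le\frac{C\log n}k,$$
$$E|\delta_k\delta_j|\chi(Y_k)\chi(Y_j)\le\frac{C\eta^2}{\sqrt{kj}}\qquad(|k-j|\ge k_0).$$
By (1.1), the contribution of $g_2$ has $L^1$ norm $O(\eta)$. Its second moment is at most $C\eta^2+C\log n\sum w_k^2/k$, which is $C\eta^2+o(1)$ under (H).

*The smooth part.* We show that the contribution of $g_1$ tends to zero in $L^2$.

The variables $k|\delta_k|^2$ are uniformly integrable over $n$ and $k$. To see this, split $Z$ into a bounded centered variable and a remainder that is small in $L^2$. The first part of $\sqrt k\,\delta_k$ then has bounded fourth moment, and the second is small in $L^2$.

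The first-order Taylor remainder is at most $C_\eta\min(|\delta_k|,|\delta_k|^2)$. By uniform integrability, its $L^2$ norm is $o(k^{-1/2})$ as $k\to\infty$, uniformly in $n$. Its weighted sum is therefore negligible by (1.1).

It remains to treat $\sum w_k\nabla g_1(\xi_k)\cdot\delta_k$. Partition the positive integers into consecutive blocks $B$ of fixed length $H$, with first elements $k_B$. By Lemma 10, replacing $\delta_k$ by $\delta_{k_B}$ costs at most $C_{\eta,H}\sum|w_k|/k\to0$ in $L^2$. The resulting sum, over blocks with $w^*_{k_B}>0$, is
$$\sum_B\frac{Hw^*_{k_B}}{\sqrt{k_B}}\;\big(\sqrt{k_B}\,\delta_{k_B}\big)\cdot U_B,\qquad U_B=\frac1{Hw^*_{k_B}}\sum_{k\in B}w_k\nabla g_1(\xi_k).$$
By monotonicity, the deterministic coefficients sum to at most $Hw_1^*+\sum k^{-1/2}w_k^*\le C+o(1)$.

By Lindeberg's theorem, $(\xi_k,\xi_j)$ converges in law to two independent copies of $N$, uniformly over $k\ne j$. Also $E\nabla g_1(N)=0$. Hence, uniformly in $B$,
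$$|U_B|\le C_\eta,\qquad E|U_B|^2\le C_\eta/H+o(1).$$
Uniform integrability now gives
$$\lim_{H\to\infty}\limsup_n\sup_B\big\|\sqrt{k_B}\,\delta_{k_B}\cdot U_B\big\|_2=0.$$
So the smooth part tends to zero. Finally let $\eta\to0$. ∎

### 4.4 Conclusion

Approximate $Z$ in $L^2$ by a bounded centered function of $Z$. In case (B), do the same for $Z^2-1$. After division by $\sqrt n$, these approximations have $\eta_b=O(1/n)$, so Lemma 5 applies to all their forms. By (2.1) and telescoping, the resulting $L^2$ error in each $P_p$ is small uniformly in $n$.

With (2.3), this shows that the $P_p$ converge jointly, and with their second moments, to independent centered normal variables. The variances are $\sigma_p^2=1$ for $p\ge2$ and $\sigma_1^2=1+\kappa$. In case (B) the latter value arises as $1-2\tau+\tau(EZ^4-1)$.

Since $c_1(g)=\operatorname{Cov}(h(\mathbf e),\mathbf e)$, Theorem 2 follows from Proposition 9, (4.4) and Lemma 12. ∎

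## 5. Proofs of Theorem 1 and Corollary 3

Put $s_m^2=\sum_{k\le m}(\ell_k-\bar\ell)^2$ and $w_k=(\ell_k-\bar\ell)/s_m$ for $k\le m$. Uniformly in $k\le m$,
$$\ell_k-\bar\ell=-2\{1+\log(k/m)\}+o(1).$$
Hence $s_m^2\sim4m$ and $w_k^*\le Cm^{-1/2}\{1+\log(m/k)\}$. So (1.1) holds, and $W=0$. Moreover,
$$s_m(\hat d-d-b_n)=\sum_kw_k\log\big(I_k/f(\lambda_k)\big).$$
Theorem 2(A), with $\operatorname{Var}\log\mathbf e=\pi^2/6$, proves (a).

In (b), condition (H) holds. The last sum therefore has second moment tending to $\pi^2/6$, and its mean tends to zero. This gives the stated mean square error. ∎

For Corollary 3, let $n'=\lfloor(n-1)/2\rfloor$. The eigenvalues of $C_n$ have moduli $\sqrt n|\xi_k|$, $0\le k<n$. The coefficients $\xi_0$ and, for even $n$, $\xi_{n/2}$ are asymptotically standard normal. Thus
$$\log|\det C_n|=\tfrac n2\log n+\sum_{k=1}^{n'}\log|\xi_k|^2+O_P(1).$$
Apply Theorem 2(B) with $\psi=1$, $w_k=1/\sqrt{n'}$ and $\tau=\frac12$. Here $E\log\mathbf e=-\gamma$ and $\operatorname{Cov}(\log\mathbf e,\mathbf e)=1$. ∎

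## 6. Proof of Theorem 4

Use the weights of Section 5. Put $r_n=\sqrt n(\log n)^{1/4}$ and
$$x_t=Z_t\mathbf 1_{|Z_t|\le r_n}/a_n,\qquad a_n^2=nEZ^2\mathbf 1_{|Z|\le r_n}.$$
With probability tending to one, no observation is truncated. On that event $s_m\hat d=S(\log|\cdot|^2)$, because $W=0$.

Since $EZ^2\mathbf 1_{|Z|\le y}\sim2c\log y$, we have $a_n^2\sim cn\log n$, $|x|\le r_n/a_n\to0$, and
$$nEx^2\mathbf 1\{|x|\le n^{-u/2}\}\to1-u\qquad(0\le u<1).\tag{6.1}$$

Take $T=n^{(1+\rho)/4}$, so that $T/\sqrt m\to\infty$. For $|s|\le4T$ and large $n$,
$$0\le E\cos(sx)\le1-\tfrac13s^2Ex^2\mathbf 1_{|x|\le1/(4T)}\le e^{-c's^2/n}.$$
Trigonometric orthogonality now gives (D). By Proposition 9 and (3.1), it suffices to show that the $Q_p(x)$ converge to independent centered normal variables with variances
$$\sigma_p^2=1-\rho^{2p}/(2p)!.\tag{6.2}$$

Fix an integer $B$ and write $x=v^1+\dots+v^B$, where
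$$v^b=x\,\mathbf 1\{n^{-b/(2B)}<|x|\le n^{-(b-1)/(2B)}\},$$
with the lower bound omitted for $b=B$. These variables are symmetric. By (6.1), $nE(v^b)^2\to1/B$. Also $\eta_b=nE(v^b)^4$ tends to zero and is at most $n^{-(b-1)/B}$.

Expand $Q_p(x)$ as the sum of the forms $Q(v^{b_1},\dots,v^{b_{2p}})$. Let $\mathcal B$ be any permutation-invariant set of tuples $(b_i)$. Restricting the sum to $\mathcal B$ multiplies each monomial of $Q_p(x)$ by a symmetric indicator of the absolute values of its factors. By orthogonality, this partial sum has second moment
$$EQ_p(x)^2\sum_{\mathbf b\in\mathcal B}\prod_inE(v^{b_i})^2\to|\mathcal B|/B^{2p}.\tag{6.3}$$
We divide the tuples into three classes.

**Small products:** $\sum(b_i-1)>\rho B$. Here $m\prod\eta_{b_i}\to0$, so Lemma 5 applies. These partial sums converge jointly, over $p$, to independent normal variables with the variances (6.3). As $B\to\infty$, the proportion of such tuples tends to
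$$P(U_1+\dots+U_{2p}>\rho)=1-\rho^{2p}/(2p)!,$$
where the $U_i$ are independent and uniform on $[0,1]$.

**Large products:** $\sum b_i<\rho B$. The weights are monotone on $1\le k\le m$, so summation by parts gives
$$|V(t)|\le Cm^{-1/2}(\log m)\,n/|t|\qquad(0<|t|\le n/2).$$
Together with $|V|\le\sqrt m$, this yields $n^{-1}\sum_t|V(t)|^{3/2}\le Cm^{-1/4}\log^2n$. In this class every $b_i<B$, so $nE|v^{b_i}|^{3/2}\le n^{b_i/(4B)}$. By (2.1),
$$E|Q(v^{b_1},\dots,v^{b_{2p}})|^{3/2}\le Cm^{-1/4}n^{\sum b_i/(4B)}\log^2n\to0.$$

**Remaining tuples.** There are $O(B^{2p-1})$ of them. By (6.3), their sum has limiting second moment $O(1/B)$.

Letting $n\to\infty$ and then $B\to\infty$ proves (6.2). Since $s_m^2\sim4m$, the limiting variance of $\sqrt m\,\hat d$ is $\frac14\sum_p\sigma_p^2/p^2$, as claimed. ∎
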